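# Optimal Covert Quantum Communication and Key Expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many qubits can be sent covertly through $N$ optical modes, with thermal noise coming from either the environment or the sender's lab. At every detection bias the optimum is $L\sqrt N$ to leading order, where $L$ is an explicit photon budget multiplied by the quantum capacity per photon. It is attained by spreading an ordinary bosonic code with a secret interferometer. The same method gives a covert quantum key distribution protocol that needs no public channel and is secure against general attacks. At any fixed loss and sufficiently low noise, it produces more key than it uses. A seed whose length is independent of $N$ then supports order $\sqrt N$ covert secret bits or qubits, without computational assumptions.

---

Alice and Bob intend to leave Eve's company and found a rival. Eve owns the optical line between their offices, and any traffic on it would give them away. They can whisper beneath the noise, provided they share a secret that tells them how to listen, but they dare meet only once. They need to know how much they can say, and whether one short secret will last.

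Thermal noise in $N$ modes can hide order $\sqrt N$ bits [1], and the optimal constant is known under a relative entropy criterion [2]. Arrazola and Scarani showed that qubits can be hidden too, by sending them at rare secret times [3]. Anderson et al. added error correction and obtained upper and lower bounds of order $\sqrt N$, with a gap between them [4]. An exact rate was given for finite-dimensional channels whose entire environment belongs to the adversary [5]. For optical channels, Ref. [6] reports an entanglement rate equal to the classical one. We will see that this cannot hold in general.

In this work, we close the gap for both noise models of Ref. [3], using the detection bias itself as the criterion. After a random interferometer, Eve's best test is to count photons, whatever the code. Alice can therefore spend the largest possible photon budget on the most efficient code. At low noise and transmissivity above one half, this improves on the schemes of Refs. [3, 4] by an unbounded factor.

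We also address key regeneration. The covert quantum key distribution (QKD) protocols of Ref. [3] use more key than they return, and the remedy proposed there is only computationally secure. Arrazola and Amiri gain a few bits per run without loss, but need noise below the square of the security error [7]. Tahmasbi and Bloch obtain asymptotic expansion, assuming an authenticated public channel and collective attacks [8]. We remove both assumptions and allow any fixed loss, provided the noise is low enough and both parties have a source of it.

*Optimal covert qubits.—* Let $\theta_x$ be the thermal state with mean photon number $x$. Its entropy is $g(x)=(1+x)\log(1+x)-x\log x$, with logarithms in base 2. Let $\Lambda_{t,v}$ be the thermal attenuator of transmissivity $t$ that maps the vacuum to $\theta_v$. Each of Alice's modes reaches Bob through $\mathcal B=\Lambda_{T,b}$ and Eve through $\mathcal E=\Lambda_{\kappa,w}$.

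Both models of Ref. [3] mix the signal with $\theta_{\bar n}$, $\bar n>0$, on a beam splitter of transmissivity $0<\eta<1$. In model (A), Eve collects the output that misses Bob. In model (B), the beam splitter is in Alice's lab, and Eve controls everything that leaves the lab. When she does not interfere, the line is a pure loss of transmissivity $0<\tau\le1$. Thus

$$
\begin{aligned}
\text{(A)}\quad&T=\eta,&&b=(1-\eta)\bar n,&&\kappa=1-\eta,&&w=\eta\bar n,\\
\text{(B)}\quad&T=\tau\eta,&&b=\tau(1-\eta)\bar n,&&\kappa=\eta,&&w=(1-\eta)\bar n.
\end{aligned}
$$

A silent Alice inputs the vacuum. If Eve's state during communication is $\sigma$, averaged over the secret key, her least error probability is $\frac12-\epsilon$. Here

$$
\epsilon=\tfrac14\|\sigma-\theta_w^{\otimes N}\|_1
$$

is the detection bias. A sequence of one-way protocols sends $d$ qubits *reliably* if its key-averaged entanglement fidelity on the undisturbed line tends to one as $N\to\infty$.

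In our protocol, Alice prepares a codeword in $m\ll N$ modes and leaves the others empty. She passes all $N$ modes through a passive linear interferometer $U_k$, which the key $k$ selects from a public list. We call this *spreading*. Identical thermal attenuators commute with every interferometer, so by applying $U_k^\dagger$ Bob recovers exactly $m$ uses of $\mathcal B$.

For a code with mean total photon number $E$, a suitable list keeps the bias asymptotically at or below

$$
\beta_N(E)=\Phi\!\left(\frac{\kappa E}{2\sqrt{Nw(1+w)}}\right)-\frac12,\tag{1}
$$

where $\Phi$ is the standard normal distribution function. This and all other proofs are in the Supplemental Material.

It remains to choose the code. Let $Q(\mu)$ be the quantum capacity of $\mathcal B$ when the encoded maximally mixed state has at most $\mu$ photons per mode on average. It equals the supremum of the coherent information $I_c(\rho,\mathcal B^{\otimes m})/m$ over all $m$ and all $\rho$ with mean photon number at most $m\mu$ [9]. The quantum capacity per photon [10] is $\Gamma=\sup_{\mu>0}Q(\mu)/\mu$.

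**Theorem 1.** *Fix $0<\epsilon<\frac12$. In either model, the supremum of the asymptotic rates $d/\sqrt N$ of reliable protocols with detection bias at most $\epsilon$ is*

$$
L=\nu_\epsilon\,\Gamma,\qquad
\nu_\epsilon=\frac{2\sqrt{w(1+w)}}{\kappa}\,\Phi^{-1}\!\left(\tfrac12+\epsilon\right).\tag{2}
$$

*Every smaller rate is achievable with $O(\sqrt N)$ key bits, and covertly for every message. No larger rate is achievable, even with unlimited key and even for entanglement generation.*

To evaluate $\Gamma$, send half of a two-mode squeezed vacuum with $\mu$ photons per mode through $\mathcal B$. The joint output has entropy [11]

$$
S_\mu=g\big((1-T)\mu+\zeta\big)+g(b+\zeta),
$$

where $\zeta\in[0,T\mu b]$ solves $\zeta[1+(1-T)\mu+b+\zeta]=T\mu b$. This input bounds $Q(\mu)$ from below. The classical capacity $g(T\mu+b)-g(b)$ [12] bounds it from above. Hence

$$
\sup_{\mu>0}\frac{g(T\mu+b)-S_\mu}{\mu}\le\Gamma\le T\log\left(1+\frac1b\right).\tag{3}
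$$

For fixed $T>\frac12$ and $b\to0$, the choice $\mu=b$ gives $\Gamma\ge(2T-1)\log(1/b)-O(1)$. A recent preprint of Zhuang shows that $Q(\mu)/\mu=(2T-1)\log(1/b)+O(1)$, uniformly for $0<\mu\le b/(1-T)$ [13, Corollary 2]. Time sharing with the vacuum makes $Q(\mu)/\mu$ nonincreasing. With that result, which we use nowhere else, Eq. (2) becomes

$$
L=\nu_\epsilon\big[(2T-1)\log(1/\bar n)+O(1)\big].
$$

The schemes of Refs. [3, 4] encode one qubit per pulse. Two orthogonal states contain at least half a photon on average, so these schemes carry at most two qubits per photon, and at most one in the dual-rail case. For $T=0.9$ and $b=10^{-6}$, evaluating Eq. (3) at $\mu=b/4$ gives $15<\Gamma<18$.

When $T\le b+\frac12$, the channel is antidegradable [14], so $L=0$. The entanglement rate reported in Ref. [6] is positive there, even for entanglement-breaking channels. Its relative entropy criterion implies a small bias by Pinsker's inequality, so Theorem 1 excludes that rate in this region.

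*Covert bits with coherent states.—* QKD also needs classical messages, and an active Eve may influence their content. We must therefore hide every message, not just a random one. Spreading a coherent-state code does this at a cost of

$$
r=\frac{\kappa\log(1+1/w)}{T\log(1+1/b)}
$$

key bits per bit. In model (B), $r\le1/\tau$.

**Proposition.** *Fix $r'>r$. For large $\ell$ and any $N$ above a constant multiple of $\ell$, an $\ell$-bit message can be sent in $N$ modes using at most $r'\ell$ key bits. For every message, the decoding error is $2^{-\Omega(\ell)}$ and the bias is $O(\ell/\sqrt N)+2^{-\Omega(\ell)}$.*

Key costs of this form are familiar from channel resolvability [5, 15]. Here and below, the implied constants do not depend on $N$.

*Covert QKD without a public channel.—* Suppose that Bob can transmit to Alice with the same channel parameters, and that both receivers absorb all incoming light. The protocol has three transmissions, each with a fixed time, a fixed length and its own portion of the key.

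1. Alice prepares $m$ two-mode squeezed vacua with $\mu$ photons per mode. She keeps one mode of each and spreads the others to Bob.
2. Bob performs his part of a one-way entanglement distillation and measures the resulting qubits. He covertly sends the distillation message and a short encrypted hash of his outcomes.
3. Alice completes the distillation, measures, and accepts if the hash matches. She covertly returns a pre-shared password if she accepts, and zeros otherwise. Bob accepts if he receives the password.

The performance depends on three rates:

$$
\begin{aligned}
R&=g(\mu)-S_\mu,\\
C&=g(T\mu+b)-R,\\
D&=(w+\kappa\mu)\log\frac{w+\kappa\mu}{w}-(1+w+\kappa\mu)\log\frac{1+w+\kappa\mu}{1+w}.
\end{aligned}\tag{4}
$$

The yield $R$ is the reverse coherent information [16], and $C$ is the rate of Bob's message. The relative entropy $D=D(\theta_{w+\kappa\mu}\|\theta_w)$ is the key rate needed to hide step 1.

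We use the composable notion of security. The *security error* is the trace distance between the real final state, including Eve, and that state with all accepted keys overwritten by one fresh uniform string.

**Theorem 2.** *Fix $\mu$ and $0<\gamma<R$. For large $m$ and a total of $N\ge m^2$ modes, the protocol uses at most $m(D+rC+\gamma)$ key bits and outputs at least $m(R-\gamma)$. On the undisturbed line, it aborts with probability $2^{-\Omega(m)}$. Under every attack, its security error is $2^{-\Omega(m)}$ and its detection bias is $O(m/\sqrt N)+2^{-\Omega(m)}$.*

*Secret key regeneration from a short seed.—* By Theorem 2, the key grows whenever

$$
R>D+rC.\tag{5}
$$

This can be met at any loss. Fix $\eta$ and $\tau$, set $\mu=ab$ with $a>1/T$ constant, and let $\bar n\to0$. Since $\zeta=O(b^2)$ and $w/b$ is constant,

$$
R=(Ta-1)\,b\log\tfrac1b+O(b),\qquad C=2b\log\tfrac1b+O(b),\qquad D=O(b),
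$$

while $r\to\kappa/T$. Therefore

$$
\frac{R}{D+rC}\longrightarrow\frac{T(Ta-1)}{2\kappa},
$$

which is as large as we like for large $a$.

Condition (5) also holds for the parameters used in Ref. [3], namely model (B) with $\eta=\frac12$ and $\bar n=10^{-5}$. For $\tau=1$ and $\mu=10^{-4}$, we have $r=1$, and Eq. (4) gives $R\approx5.9\times10^{-4}$, $C\approx2.7\times10^{-4}$ and $D\approx1.2\times10^{-4}$. Asymptotically, each key bit spent returns about 1.5 new ones.

The obstruction found in Ref. [3] is that naming a time-bin costs order $\log N$ bits, while the qubit in it returns at most one. Here the cost per photon is independent of $N$, as in the partially coordinated scheme of Ref. [8]. Each photon also returns order $\log(1/\bar n)$ bits. Rounds of growing size then give the following.

**Corollary.** *If Eq. (5) holds for some $\mu$, there is a constant $c>0$ with this property. For every $0<\epsilon<\frac12$ and all large $N$, a seed of $O(\log(1/\epsilon))$ bits suffices to generate $c\,\epsilon\sqrt N$ secret bits in $N$ modes. The bias, the security error and the undisturbed abort probability are each at most $\epsilon$. Such a seed also suffices to send $c\,\epsilon\sqrt N$ qubits interactively, with bias and undisturbed infidelity at most $\epsilon$.*

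Sending order $\sqrt N$ qubits by the method of Ref. [3] takes order $\sqrt N\log N$ pre-shared bits.

*Discussion.—* Theorem 1 reduces one-way covert quantum communication exactly to communication with few photons. The factor $\Gamma$ is a regularized quantity, and a closed form at general noise remains open, as it does for the ordinary quantum capacity of this channel. We do not claim that the interactive rates are optimal, and at high loss Eq. (5) demands very low noise. Our interferometers are chosen at random and require phase stability across all $N$ modes. Explicit families with shallow circuits would bring these protocols closer to experiment.

## Supplemental Material

Write $\Theta=\theta_w^{\otimes N}$, and let $\hat n$ be the total photon number. For an operator $\sigma$, let $\bar\sigma=\int U\sigma U^\dagger\,dU$ be its Haar average over interferometers. Every interferometer commutes with $\Theta$. This symmetry has also been used in continuous-variable QKD [17].

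### A. Eve's photon count

Let $\sigma=\mathcal E^{\otimes N}(\rho)$, and define

$$
f(z)=\frac1{1+w(1-z)},\qquad y(z)=1-\frac{\kappa}{1+w}+\frac{\kappa}{1+w}\,zf(z).
$$

For a coherent input of amplitude $\alpha\in\mathbb C^N$, Eve holds a displaced thermal state, and

$$
\mathrm{Tr}[z^{\hat n}\sigma]=f(z)^Ne^{-\kappa|\alpha|^2(1-z)f(z)}=f(z)^N\,\mathrm{Tr}[y(z)^{\hat n}\rho].\tag{6}
$$

Coherent-state expectations determine a bounded operator. So for $0\le z\le1$, the first and last expressions agree for every $\rho$. Both $f$ and $y$ are probability generating functions, and Eve's count is therefore distributed as

$$
G+Y_1+\dots+Y_n.\tag{7}
$$

All these variables are independent. Here $n$ is the input photon number, and $G$ is a sum of $N$ geometric variables of mean $w$ and variance $w(1+w)$. The $Y_i\ge0$ are identically distributed, with mean $\kappa$ and finite variance.

**Lemma 1.** *If $\mathrm{Tr}[\hat n\rho]\le E$, then $\frac14\|\bar\sigma-\Theta\|_1\le\beta_N(E)+c_0/\sqrt N$, where $c_0$ depends only on $w$.*

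*Proof.* The eigenspaces of $\hat n$ carry inequivalent irreducible representations of $U(N)$. By Schur's lemma, $\bar\sigma$ is a function of $\hat n$, as is $\Theta$. Their trace distance is thus the total variation distance between (7) and $G$.

The law of $G$ is log-concave, so the likelihood ratio of $G+j$ to $G$ is monotone for every integer $j\ge0$. The distance between these two laws is then

$$
\max_t\Pr[t-j<G\le t]\le2\Phi\!\left(\frac{j}{2\sqrt{Nw(1+w)}}\right)-1+\frac{2c_0}{\sqrt N},
$$

by the Berry–Esseen theorem. The right side is increasing and concave in $j\ge0$. Average over $j=Y_1+\dots+Y_n$, whose mean is at most $\kappa E$. Convexity of the distance and Jensen's inequality give the claim. ∎

### B. Short lists of interferometers

The next lemma adapts the standard soft-covering argument [15].

**Lemma 2.** *Let $\sigma_1,\dots,\sigma_J$ be states. Suppose there are operators $0\le\sigma_j'\le2^\lambda\Theta$ with $\mathrm{Tr}\,\sigma'_j\le1$ and $\|\sigma_j-\sigma_j'\|_1\le\delta$. For every $K$, there are interferometers $U_1,\dots,U_K$ such that, for all $j$,*

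$$
\Big\|\frac1K\sum_kU_k\sigma_jU_k^\dagger-\bar\sigma_j\Big\|_1\le2\delta+\sqrt{\frac{2^\lambda}K}+\sqrt{\frac{2\ln(2J)}K}.
$$

*Proof.* Draw the $U_k$ independently from the Haar measure, and fix $j$. Write $\sigma'_j=\Theta^{1/2}M\Theta^{1/2}$ with $0\le M\le2^\lambda$, and put $W=\Theta^{1/4}M\Theta^{1/4}$. Then $\|W\|_2^2=\mathrm{Tr}[M\sigma_j']\le2^\lambda$.

By independence, $\Delta=K^{-1}\sum_kU_kWU_k^\dagger-\bar W$ satisfies $\mathbb E\|\Delta\|_2^2\le2^\lambda/K$. Hölder's inequality gives $\|\Theta^{1/4}\Delta\Theta^{1/4}\|_1\le\|\Delta\|_2$. The norm in the lemma therefore has mean at most $2\delta+\sqrt{2^\lambda/K}$.

Changing one $U_k$ changes that norm by at most $2/K$. By McDiarmid's inequality, it exceeds its mean by $\sqrt{2\ln(2J)/K}$ with probability at most $1/(2J)$. A union bound over $j$ finishes the proof. ∎

Suppose the input occupies only $m$ modes, and Eve's count in them exceeds $n_0$ with probability at most $p$. The projector onto at most $n_0$ photons in these modes obeys $\Pi\le(1+w)^m(1+1/w)^{n_0}\theta_w^{\otimes m}$. By the gentle measurement lemma, $\sigma'=\Pi\sigma\Pi$ meets the hypothesis of Lemma 2 with

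$$
\delta=2\sqrt p,\qquad\lambda=m\log(1+w)+n_0\log(1+1/w).\tag{8}
$$

### C. Achievability in Theorem 1

Assume $\Gamma>0$, since otherwise there is nothing to prove. Fix $0<\nu<\nu_\epsilon$ and $0<\Gamma'<\Gamma$. Choose $\mu$ with $Q(\mu)>\Gamma'\mu$, and put $m=\lfloor\nu\sqrt N/\mu\rfloor$. There are reliable codes for $d=\lfloor\Gamma'\mu m\rfloor$ qubits in $m$ modes, whose encoded maximally mixed state has mean photon number at most $\nu\sqrt N$.

Alice first applies a random Pauli operator, specified by $2d$ key bits, which Bob undoes at the end. This preserves the entanglement fidelity. It also makes the encoder's input maximally mixed and independent of anything Eve holds.

Eve's mean count in the $m$ modes is at most $m(w+\kappa\mu)$. By Markov's inequality, Eq. (8) applies with $n_0=m(w+\kappa\mu)/p$. Spread with a list of size $K=2^{\lceil\lambda\rceil+m}$. Lemmas 1 and 2 bound the bias by

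$$
\beta_N(\nu\sqrt N)+\sqrt p+o(1).
$$

The first term is a constant below $\epsilon$, so a small constant $p$ suffices. The key has $O(m)=O(\sqrt N)$ bits, and $d/\sqrt N\to\nu\Gamma'$. ∎

### D. Converse in Theorem 1

Consider any reliable sequence of protocols with bias at most $\epsilon$. Let $\rho$ be the joint state of the classical key, Alice's $d$ reference qubits and the input modes. Let $|\psi\rangle$ purify $\rho$, and fix $\nu_\epsilon<\nu_1<\nu_2$.

The first step follows the classical converse for variational distance [18]. The second deals with superpositions of different photon numbers.

*The input has few photons with constant probability.* Let Eve raise an alarm when her count exceeds $Nw+\kappa\nu_1\sqrt N/2$, and put $x=\kappa\nu_1/(2\sqrt{w(1+w)})$. By the central limit theorem, her false alarm probability tends to $1-\Phi(x)$.

By (7), the alarm probability given any $n$ is at least the false alarm probability. Given $n>\nu_1\sqrt N$, it is at least $\Phi(x)-o(1)$, by the law of large numbers for the first $\lfloor\nu_1\sqrt N\rfloor$ of the $Y_i$. Hence

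$$
\epsilon\ge\Pr[n>\nu_1\sqrt N]\,\big(\Phi(x)-\tfrac12-o(1)\big).
$$

Since $\Phi(x)-\frac12>\epsilon$, we get $\Pr[n\le\nu_1\sqrt N]\ge p_0$ for a constant $p_0>0$ and all large $N$.

*That part of the input is reliable by itself.* The range $(\nu_1\sqrt N,\nu_2\sqrt N]$ contains order $N^{1/8}$ disjoint intervals of length $N^{3/8}$. One of them, $(t,t+N^{3/8}]$, contains $n$ with probability $O(N^{-1/8})$. Let $P$ project the input onto $n\le t$, so that $\|P\psi\|^2\ge p_0$.

The channel $\mathcal B$ is a pure loss of transmissivity $T_0=T/(1+b)<1$, followed by an amplifier of gain $1+b$. Let $V$ be the isometry of the loss on all $N$ modes. Let $P'$ project its environment onto at most $(1-T_0)(t+N^{3/8}/2)$ lost photons.

Because $V$ conserves photon number, $\|(VP-P'V)\psi\|^2$ is the probability that the two threshold events disagree. Given $n$, the number lost is binomial with parameters $n$ and $1-T_0$, and it is stochastically increasing in $n$. Chebyshev's inequality at the two ends of the interval gives

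$$
\|(VP-P'V)\psi\|^2=O(N^{-1/8})+O(N^{1/2}/N^{3/4})=o(1).
$$

Let $0\le M\le1$ be the operator whose expectation after the loss is the final infidelity. It acts on the key, the reference and the transmitted modes, so it commutes with $P'$. Therefore

$$
\|M^{1/2}VP\psi\|\le\|M^{1/2}P'V\psi\|+o(1)\le\|M^{1/2}V\psi\|+o(1)=o(1).
$$

Since $\|P\psi\|^2\ge p_0$, the normalized state $P\rho P/\mathrm{Tr}[P\rho]$ is decoded with vanishing infidelity.

*Counting qubits.* This state is a mixture of key values and pure states with at most $\nu_2\sqrt N$ input photons. One component has infidelity $\delta=o(1)$. Call its input marginal $\phi$.

Coherent information cannot increase under decoding. By convexity, it cannot increase under twirling to an isotropic state either. An isotropic state of fidelity $1-\delta$ has coherent information at least $(1-2\delta)d-1$. Thus

$$
(1-2\delta)d-1\le I_c(\phi,\mathcal B^{\otimes N})\le NQ(\nu_2/\sqrt N)\le\Gamma\nu_2\sqrt N.
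$$

Letting $N\to\infty$ and then $\nu_2\to\nu_\epsilon$ gives $\limsup d/\sqrt N\le L$. ∎

### E. Proof of the Proposition

Coherent-state codes with at most $\mu'$ photons per mode in each codeword achieve $g(T\mu'+b)-g(b)$ bits per mode [11, 12]. As $\mu'\to0$, this approaches $T\log(1+1/b)$ bits per photon. Concatenating one fixed long code with a classical outer code makes the maximal error exponentially small, at an arbitrarily small loss of rate.

So for any small $\gamma>0$, we can send $\ell$ bits in $O(\ell)$ modes with error $2^{-\Omega(\ell)}$, using coherent codewords of mean photon number at most

$$
E=\frac{(1+\gamma)\ell}{T\log(1+1/b)}.
$$

In a suitable mode basis, each codeword occupies a single mode, and $\Theta$ is the same in every mode basis. The first equality in Eq. (6) also holds for $z$ slightly above 1. Applied to that single mode, it gives a Chernoff bound: Eve's count there exceeds $n_0=(1+\gamma)\kappa E$ with probability $2^{-\Omega(\ell)}$.

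Equation (8) with $m=1$ now gives $\delta=2^{-\Omega(\ell)}$ and $\lambda=(1+\gamma)^2r\ell+O(1)$. Choose $\gamma$ with $(1+\gamma)^2r<r'$. Apply Lemma 2 with $J=2^\ell$ and $K=2^{\lfloor r'\ell\rfloor}$, and then Lemma 1 with $\beta_N(E)=O(\ell/\sqrt N)$. ∎

### F. Proof of Theorem 2

Give each transmission $\lfloor N/3\rfloor$ modes, and fix a small $\gamma'>0$.

*Hiding step 1.* Before spreading, Eve's state on the occupied modes is $\theta_{w+\kappa\mu}^{\otimes m}$, which commutes with $\theta_w^{\otimes m}$. The log-likelihood ratio is a sum of $m$ independent affine functions of geometric variables, each with mean $D$. It exceeds $\lambda=m(D+\gamma')$ with probability $2^{-\Omega(m)}$.

Removing this tail gives the operator required by Lemma 2. With Lemma 1, $\lceil m(D+2\gamma')\rceil$ key bits then give bias $O(m/\sqrt N)+2^{-\Omega(m)}$.

*Distillation.* We use the hashing theorem in its state-merging form [19]. Take $m$ copies of a finite-dimensional state with $S(A)-S(AB)>0$. Any smaller rate of Bell pairs can be distilled with one message from $B$ to $A$, of any rate above $S(B)+S(AB)-S(A)$. The error is exponentially small in $m$.

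To apply it, each party replaces a mode by the vacuum if its photon number exceeds a fixed cutoff. Entropy is continuous on states of bounded mean energy [20], so the two rates tend to $R$ and $C$ as the cutoff grows. We obtain $d=\lfloor m(R-\gamma')\rfloor$ pairs from a message of at most $m(C+\gamma')$ bits. Under attack, the same local operations still output $d$ qubits each.

*Verification.* We combine an entanglement test [21] with Wegman–Carter authentication [22]. Let $s=\lceil\gamma'm\rceil$ and $\xi=d\,2^{-s}$. Take independent uniform $u,v,\pi,\pi'\in GF(2^s)$ from the key.

Split a $d$-bit string $e$ into blocks $e_0,e_1,\ldots\in GF(2^s)$, and define

$$
H_ue=\sum_ie_iu^i,\qquad h_v(e)=v\,H_ve.
$$

As a binary matrix, $H_u$ has rank $s$. For $e\ne0$ and any fixed $\Delta$, counting roots of polynomials gives

$$
\Pr_u[H_ue=0]\le\xi,\qquad\Pr_v[h_v(e)=\Delta]\le\xi.\tag{9}
$$

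Each party measures the $s$ Pauli $X$ parities given by the rows of $H_u$, with outcome $y$. Each also measures the $d-s$ Pauli $Z$ parities given by a basis of $\ker H_u$, with outcome $z$. These observables commute. The new key is $z$, Bob's encrypted hash is $h_v(y_B,z_B)\oplus\pi$, and the password is $\pi'$.

On perfect pairs the outcomes agree, so the undisturbed abort probability is $2^{-\Omega(m)}$. Both messages are sent using the Proposition with $r'=r+\gamma'$. In total, the protocol uses $m[D+rC+O(\gamma')]$ key bits and outputs $d-s=m[R-O(\gamma')]$. A small enough $\gamma'$ gives the stated lengths.

*Security.* Give Eve all spreading keys, and let her read and replace both messages. Because of $\pi$, Bob's encrypted hash is uniform and independent of $u$, $v$ and his outcomes. We may therefore sample it in advance and postpone his parity measurements until Alice has finished distilling.

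At that point, the $2d$ qubits and Eve share a state $|\Psi\rangle$ independent of $u$ and $v$, which we purify on Eve's side. Her system records the difference $\Delta$ between the sent and delivered hashes. Alice accepts exactly when

$$
h_v\big((y_A,z_A)\oplus(y_B,z_B)\big)=\Delta.
$$

By Eq. (9), except with probability $\xi$, this coincides with the event that $\Delta=0$ and all outcomes agree. Let $P_u$ project onto that event.

Let $F_e$ project onto the states whose $X$-basis strings at Alice and Bob differ by $e$. Then $P_u$ commutes with each $F_e$, and $P_uF_e=0$ unless $H_ue=0$. By Eq. (9),

$$
\mathbb E_u\|P_u\Psi-P_uF_0\Psi\|^2=\sum_{e\ne0}\mathbb E_u\|P_uF_e\Psi\|^2\le\xi.
$$

Replacing $P_u\Psi$ by $P_uF_0\Psi$ thus changes the accepted branch by at most $2\sqrt\xi$ in trace norm.

The latter vector has the form $\sum_x|x\rangle|x\rangle|\phi_x\rangle$ in the $X$ basis. Tracing out Bob leaves $\sum_x|x\rangle\langle x|\otimes|\phi_x\rangle\langle\phi_x|$. Independent $Z$ parities are uniform on every $X$ eigenstate. Hence $z_A=z_B$ is uniform and independent of Eve.

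If Alice rejects, the password is never sent, and Bob accepts with probability at most $2^{-s}$. The security error is therefore $O(\sqrt\xi)=2^{-\Omega(m)}$.

*Covertness.* Replace the transmissions by silence, starting from the last. The spreading key of step 3 is independent of the message and of everything Eve already holds, and it affects nothing else she sees. The Proposition holds for every message, so it bounds the change in her state under any attack.

Once step 3 is silent, the same argument applies to step 2. Once both are silent, Eve's view depends only on the light of step 1, which was treated above. The three biases add by the triangle inequality. ∎

### G. Proof of the Corollary

Choose $\gamma$ and $\alpha$ with $1<\alpha<(R-\gamma)/(D+rC+\gamma)$. Run rounds of sizes $m_{j+1}=\lfloor\alpha m_j\rfloor$, each keyed by the output of the previous one. Stop at the last $m_J\le c_1\epsilon\sqrt N$, where $c_1$ is a small constant. A party that has rejected stays silent in later rounds, which Eve could simulate by replacing that party's light with noise.

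Put $m_{\rm tot}=\sum_jm_j=O(m_J)$, and give round $j$ a total of $N_j=\lfloor Nm_j/m_{\rm tot}\rfloor$ modes. For small $c_1$ we have $N_j\ge m_j^2$. Geometric growth gives

$$
\sum_j\frac{m_j}{\sqrt{N_j}}=O\Big(\sqrt{\frac{m_{\rm tot}}N}\sum_j\sqrt{m_j}\Big)=O(c_1\epsilon),\qquad\sum_j2^{-\Omega(m_j)}=2^{-\Omega(m_0)}.
$$

Overwrite the output of each round by an ideal key, from first to last. This changes the overall state by $2^{-\Omega(m_0)}$, which proves security. The undisturbed abort probabilities have a sum of the same order.

Every round now runs on a fresh uniform key. Replace the rounds by silence, from last to first, so that the output of the round being replaced is no longer used. The total bias is $O(c_1\epsilon)+2^{-\Omega(m_0)}$.

A small $c_1$ and $m_0=O(\log(1/\epsilon))$ make all three errors at most $\epsilon$. The seed has $O(m_0)$ bits, and the output has $\Omega(\epsilon\sqrt N)$.

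To send qubits, run this expansion on half of the modes, with $\epsilon/4$ in place of $\epsilon$. On the other half, distribute and distill $d$ pairs as before, leave them unmeasured, and teleport. The $2d$ teleportation bits are sent using the Proposition. This stage uses $O(d)$ key bits, has infidelity $2^{-\Omega(d)}$, and adds bias $O(d/\sqrt N)+2^{-\Omega(d)}$ by the same replacement argument. Taking $d=\lceil c\,\epsilon\sqrt N\rceil$ with $c$ small completes the proof. ∎
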